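\documentclass[12pt]{iopart}
\usepackage{iopams}

\begin{document}
\title[Swendsen-Wang and Wolff Algorithms beyond One Dimension]
{Zero-Temperature Ising Model beyond One Dimension: Swendsen-Wang and Wolff
Algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We analyze the zero-temperature Swendsen-Wang dynamics in which every Ising
domain flips at unit rate, previously solved on the chain. For the triangular
lattice with random initial spins we determine exactly, at all times, the
exponent of the domain size distribution. We prove that an $L\times L$ system
reaches the ground state at time $2\sqrt{\ln L}+\sqrt{2/3}\,(\ln L)^{1/4}Z$,
where $Z$ is asymptotically a standard Gaussian variable. On hypercubic
lattices with $d\geq 3$ this time is of order $(\ln L)^{1/d}$. The Wolff
dynamics needs $L^{5/48+o(1)}$ flips on the triangular lattice, and of order
$(\ln L)^{1/d}$ flips for $d\geq 3$.
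\end{abstract}

\section{Introduction}

Cluster algorithms \cite{sw,w} erase disorder far faster than single
spin flips do, but the domain patterns that they produce after a quench are
known mostly from simulations. The main exception is the Ising chain at zero
temperature. Derrida and Hakim \cite{DH} treated the Wolff rule, in which the
domain containing a random spin is flipped. Krapivsky \cite{K} solved the
sequential form of the Swendsen-Wang dynamics, in which every domain flips at
unit rate. He found the distribution of the domain length $l$, its scaling
form
\begin{equation}
\label{F}
{\cal F}(\xi)=\frac{e^{-\xi/2}}{\sqrt{2\pi\xi}}\,,\qquad \xi=l\,e^{-2t},
\end{equation}
and the exponent $\delta=3/2$ for the density of unreacted domains. He also
noted that a chain of length $L$ orders in a time proportional to $\ln L$. His
rate equations close because each domain has two neighbors with independent
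lengths, a property which is lost in higher dimensions.

In the plane, the closest work concerns the parallel rule, in which all
domains receive new random signs at once. Li and Deng \cite{LD} observed
numerically that critical percolation remains critical under this operation.
Wei, Liu, Sun, Deng and Li \cite{Wei} obtained the fractal dimension after $m$
steps by evaluating the generating function of nested loops at the weight
$1-2^{-m}$. Their formula uses the fact that the parallel rule removes domain
walls independently. Under sequential flips the walls are strongly correlated,
since a flipped domain loses all its walls together.

Our aim is to carry the solution of Ref.~\cite{K} to two and more dimensions.
Throughout, ``Swendsen-Wang dynamics'' means the sequential rule of that paper.
The initial spins are independent and, unless stated otherwise, unbiased.

On the infinite triangular lattice we prove that, for every fixed $t>0$, the
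radius $R_t$ and the number of sites $A_t$ of the domain containing the origin
satisfy
\begin{equation}
\label{tails}
{\bf P}(R_t>R)=R^{-x(t)+o(1)},\qquad
{\bf P}(A_t\geq s)=s^{-\frac{x(t)}{2-x(t)}+o(1)}
\end{equation}
as $R,s\to\infty$, where
\begin{equation}
\label{xt}
x(t)=\frac{3}{4\pi^2}\left[\arccos\frac{\sqrt{1-e^{-2t}}}{2}\right]^2
-\frac{1}{12}\,.
\end{equation}
At long times the function (\ref{F}) reappears in the distribution of
$\ln R_t$. The idea of reading an exponent off the nested loops is taken from
Ref.~\cite{Wei}. The new ingredient is that the walls around a site evolve
exactly as the walls of the chain.

Our main result concerns the time $\tau$ at which a periodic system of linear
size $L$ reaches a ground state. On the triangular lattice
\begin{equation}
\label{clt}
\frac{\tau-2\sqrt{\ln L}}{(\ln L)^{1/4}}\;\longrightarrow\;
{\cal N}\left(0,\frac{2}{3}\right)
\end{equation}
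in distribution as $L\to\infty$, where ${\cal N}(0,2/3)$ is the centered
Gaussian law of variance $2/3$. On the hypercubic lattice with $d\geq 3$,
\begin{equation}
\label{taud}
c\,(\ln L)^{1/d}\leq\tau\leq C\,(\ln L)^{1/d}
\end{equation}
with high probability, that is, with probability tending to one as
$L\to\infty$. Here and below $c$ and $C$ are positive constants, independent of
$L$, which may change from line to line. The logarithmic law of the chain is
thus the case $d=1$ of the law $(\ln L)^{1/d}$. We know of no earlier results
on $\tau$ for this dynamics in $d>1$.

Section 2 treats the Swendsen-Wang dynamics and contains the proofs of
(\ref{tails})--(\ref{taud}). Section 3 deals with the ordering time of the
Wolff dynamics, and section 4 collects the conclusions. We use freely the
Russo-Seymour-Welsh (RSW), Harris-FKG and van den Berg-Kesten (BK) inequalities
of percolation theory \cite{G}; other external results are stated where they
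are needed.

\section{Swendsen-Wang Dynamics}

A domain is a maximal connected set of equal spins. We call the domains of the
initial state {\em clusters}. The {\em domain graph} has the domains as
vertices, with an edge between adjacent ones. A domain that flips merges with
all its neighbors, so each flip contracts the edges at one vertex of this
graph. Walls never move and are never created.

On a finite lattice the process can be built as follows. Give each cluster an
independent Poisson clock of unit rate, and rank the clusters in any order,
which may depend on the initial state. A domain flips when the clock of its
highest-ranked cluster rings. The law of the process does not depend on the
ranking, and the flips of any given spin form a Poisson process of unit rate.

\subsection{Domain Size Distribution}

Consider the infinite triangular lattice. The initial state is critical site
percolation. All clusters are finite, the walls are disjoint loops on the
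honeycomb lattice, and the origin is surrounded by infinitely many loops
$\gamma_1,\gamma_2,\ldots$, numbered outward. Each loop disconnects the plane,
so the domain graph is a tree whose edges are the loops.

A domain that meets a finite subtree does so in a connected piece. Its flip
removes precisely those edges of the subtree which are attached to this piece.
The evolution of a finite subtree is therefore autonomous. These finite
processes are mutually consistent, and they define the evolution of the
infinite system. In particular, along any path of the tree one sees the chain
of Ref.~\cite{K} started from the antiferromagnetic state, with clusters in the
role of spins.

Let $c_N(t)$ be the probability that $N$ consecutive walls along a path have
all disappeared by time $t$. Each of the $N-1$ inner domains removes two walls
when it flips, and each of the two end domains removes one. Hence
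\begin{equation}
\label{back}
\frac{dc_N}{dt}=(N-1)c_{N-2}+2c_{N-1}-(N+1)c_N,\qquad c_N(0)=0
\end{equation}
for $N\geq 1$, with $c_0\equiv 1$. The solution is
\begin{equation}
\label{cN}
c_N(t)=\sum_{l>N}(l-N)\,n_l(t),
\end{equation}
where $n_l$ are the domain densities of the chain \cite{K}: $n_{2j}=0$ and
\begin{equation}
\label{nl}
n_{2j+1}=e^{-3t}{2j\choose j}\left(\frac{z}{2}\right)^{2j},\qquad
z=\sqrt{1-e^{-2t}}\,.
\end{equation}
To check (\ref{cN}), note that (\ref{nl}) obeys
$dn_l/dt=(l-2)n_{l-2}-(l+2)n_l$ and substitute into (\ref{back}). For fixed
$t>0$ it follows that
\begin{equation}
\label{cbound}
c\,N^{-1/2}z^N\leq c_N(t)\leq C z^N,\qquad N\geq 1.
\end{equation}
Since $c_N\to 0$, some $\gamma_j$ survives, and all domains remain finite.

The outer wall of the domain of the origin is the first surviving $\gamma_j$.
Define $R_t$ as the radius of the smallest disc centered at the origin which
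contains this wall. Let $N_R$ be the number of initial loops around the origin
that lie in the disc of radius $R$. We then have the exact relation
\begin{equation}
\label{exact}
{\bf P}(R_t>R)={\bf E}\,c_{N_R}(t).
\end{equation}

To evaluate (\ref{exact}) we need the nested-loop exponent: for $0<z<1$,
\begin{equation}
\label{nest}
{\bf E}\,z^{N_R}=R^{-X(z)+o(1)},\qquad
X(z)=\frac{3}{4\pi^2}\left[\arccos\frac{z}{2}\right]^2-\frac{1}{12}\,.
\end{equation}
This exponent is well known \cite{dN,MN,SSW}. For completeness we deduce the
lattice statement from published results. Let $T(r,R)$ be the smallest number
of minus spins on a path crossing the annulus with radii $r<R$. Yao
\cite{Yao}, building on Ref.~\cite{CN}, proved the following.
\begin{itemize}
\item $T(r,R)$ has the same law as the number of loops around the origin in the
annulus, when the spins on the outer boundary are fixed to be plus. Hence $N_R$
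and $T(1,R)$ can be coupled so that their difference is bounded.
\item As $r\to\infty$, $T(r,Kr)$ converges in law to the number $N^*(K)$ of
loops of the conformal loop ensemble CLE$_6$ in the unit disc that surround the
disc of radius $1/K$.
\item $T(1,R)/\ln R\to 1/(2\sqrt{3}\pi)$ almost surely.
\end{itemize}
Furthermore \cite{SSW}, the decrements $B_1,B_2,\ldots$ of the logarithm of the
conformal radius of successive CLE$_6$ loops are independent, with a common
density, and
\begin{equation}
\label{ssw}
{\bf E}\,e^{\lambda B_i}=\frac{1}{2\cos\left(\pi\sqrt{1/9+4\lambda/3}\right)}
\qquad {\rm for}\quad \lambda<\frac{5}{48}\,.
\end{equation}

Let $J(u)$ count the partial sums $B_1+\ldots+B_n$ that do not exceed $u$. The
Koebe theorem gives $J(\ln K-\ln 5)\leq N^*(K)\leq J(\ln K)$. The function
$f(u)={\bf E}\,z^{J(u)}$ satisfies
\begin{eqnarray*}
f(u)={\bf P}(B_1>u)+z\int_0^u f(u-b)\,{\bf P}(B_1\in db).
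\end{eqnarray*}
By (\ref{ssw}), $X=X(z)\in(0,5/48)$ is the root of $z\,{\bf E}\,e^{XB_1}=1$.
The renewal theorem then shows that $e^{Xu}f(u)$ has a finite positive limit.
Thus ${\bf E}\,z^{N^*(K)}=K^{-X+o(1)}$ as $K\to\infty$.

Now put $a(r,R)={\bf E}\,z^{T(r,R)}$. For large $K$,
\begin{equation}
\label{mult}
c^n\prod_{j=0}^{n-1}a(K^j,2K^{j+1})\leq a(1,K^n)\leq
\prod_{j=0}^{n-1}a(K^j,K^{j+1}),
\end{equation}
with $c$ independent of $K$. The upper bound holds because a crossing of the
whole annulus contains crossings of the disjoint smaller ones. For the lower
bound, join the optimal crossings of the overlapping annuli by plus circuits in
the overlaps. Each circuit exists with probability at least $c$ by RSW. The
circuit events and the variables $z^T$ all increase with the plus spins, so FKG
applies. Letting $n\to\infty$ and then $K\to\infty$ in (\ref{mult}) proves
(\ref{nest}).

Equations (\ref{cbound})--(\ref{nest}) and the continuity of $X$ give the first
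relation in (\ref{tails}), with $x=x(t)=X(\sqrt{1-e^{-2t}})$. The exponent
decreases from the percolation value $x(0)=5/48$, and
$x\simeq e^{-2t}/(4\sqrt{3}\pi)$ at long times. Independent removal of walls,
with the same surviving fraction $1-c_1=e^{-2t}$, would give the different
exponent $X(1-e^{-2t})$.

We turn to the number of sites. The walls separating the origin from a site $y$
include the loops around each of them within distance $|y|/3$. For large $|y|$
these two families are independent. By (\ref{cbound}) and (\ref{nest}), the two
sites share a domain with probability at most $|y|^{-2x+o(1)}$. Summing over
$|y|\leq R$ and using Markov's inequality, we get
\begin{equation}
{\bf P}(A_t\geq s)\leq R^{-x+o(1)}+s^{-1}R^{2-2x+o(1)}.
\end{equation}
The choice $R=s^{1/(2-x)}$ yields the upper bound in (\ref{tails}).

For the lower bound, consider the sites $y$ in the disc of radius $R$ whose
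domain has radius greater than $R$ about $y$. Their expected number is
$R^{2-x+o(1)}$. The outer walls of their domains are initial loops of diameter
at least $R$. At most one of these walls misses the disc. Indeed, two such
walls would both surround the disc, and the outer domain could not reach it.
By RSW and BK, the expected number of initial loops of diameter at least $R$
meeting the disc is bounded. Hence, on average, at most $Cs$ of the sites under
consideration lie in domains with fewer than $s$ sites. Translation invariance
gives
\begin{equation}
CR^2\,{\bf P}(A_t\geq s)\geq R^{2-x+o(1)}-Cs.
\end{equation}
Taking $s=R^{2-x-\epsilon}$ with arbitrarily small $\epsilon>0$ completes the
proof of (\ref{tails}).

Finally, let $t\to\infty$ with $\ln R=2\sqrt{3}\pi\,y\,e^{2t}$ and $y>0$ fixed.
Then $N_R\,e^{-2t}\to y$ in probability by Yao's law of large numbers. By
Stirling's formula and dominated convergence, the sum (\ref{cN}) tends to an
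integral, and (\ref{exact}) becomes
\begin{equation}
\label{scal}
\lim_{t\to\infty}{\bf P}\left(\frac{\ln R_t}{2\sqrt{3}\pi\,e^{2t}}>y\right)
=\int_y^\infty d\xi\,(\xi-y)\,{\cal F}(\xi).
\end{equation}
The scaling function of the chain therefore governs the logarithm of the domain
radius in the plane. The radius itself grows doubly exponentially in time.

\subsection{Unreacted Domains}

Every domain has one outer wall, so the density of domains on the triangular
lattice is $n(t)=n(0)\,e^{-2t}$. The average domain area is
$\langle A\rangle=1/n$.

A cluster with $k$ neighbors remains unreacted as long as neither it nor an
adjacent domain flips. On a tree the $k$ adjacent domains stay distinct until
then. If $a_k$ is the density of such clusters, the density of unreacted
domains is
\begin{equation}
\sum_{k\geq 1}a_k\,e^{-(k+1)t}\simeq a_1e^{-2t}\propto\langle A\rangle^{-1}.
\end{equation}
Here $a_1>0$, since an isolated spin has one neighboring cluster. Thus
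$\delta=1$ in the plane, in place of $\delta=3/2$ on the chain. A positive
fraction of the domains is unreacted even in the long time limit.

\subsection{Ordering Time: General Bounds}

In this subsection the lattice is any connected graph with $V$ sites, and the
initial state is fixed. Let $D$ be the diameter of the initial domain graph.
Choose a site $o$ and rank its cluster first. Denote its flip times by
$u_1<u_2<\ldots$, their number in $[0,t]$ by $m(t)$, and put
\begin{equation}
S(t)=u_1+\ldots+u_{m(t)}.
\end{equation}

\medskip\noindent{\em Upper bound.}
Let $K_s$ be the distance in the domain graph, at time $s$, between the domains
of $o$ and of another site $y$. It never increases. A shortest path contains
$K_s$ domains besides that of $o$, and the flip of any of them lowers the
distance by at least one. In particular,
\begin{equation}
\label{EK}
{\bf E}K_s\leq D\,e^{-s}.
\end{equation}
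Each flip of $o$ also lowers $K_s$, unless it is already zero.

Now fix $t$ and condition on the times $u_j$. The other domains still flip at
unit rate. Write $(K)_r=K(K-1)\cdots(K-r+1)$, which is non-negative and
non-decreasing on the integers $K\geq 0$. For $0\leq s\leq t$ set
\begin{equation}
r(s)=1+m(t)-m(s),\qquad
M_s=(K_s)_{r(s)}\,\exp\left(-\int_s^t r(v)\,dv\right).
\end{equation}
Between the flips of $o$, the drift of $(K)_r$ is at most
\begin{eqnarray*}
K\left[(K-1)_r-(K)_r\right]=-r\,(K)_r,
\end{eqnarray*}
which compensates the growth of the exponential factor. At a flip of $o$, the
index $r$ drops by one and remains positive. Since $(K-1)_{r-1}\leq(K)_r$ for
$K\geq 1$, the value of $M_s$ does not increase. Hence $M_s$ is a
supermartingale.

We have $M_t=K_t$ and $\int_0^t r(v)\,dv=t+S(t)$. Therefore the conditional
probability that $K_t\geq 1$ is at most $D^{m(t)+1}e^{-t-S(t)}$. Summing over
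$y$ gives
\begin{equation}
\label{upper}
{\bf P}(\tau>t\,|\,u_1,u_2,\ldots)\leq V\,D^{m(t)+1}\,e^{-t-S(t)}.
\end{equation}
Since $S(t)\simeq t^2/2$, the right-hand side eventually decays as a Gaussian
in $t$, although a single wall decays only exponentially.

\medskip\noindent{\em Lower bound.}
Call a sequence of clusters $C_0,C_1,\ldots,C_k$ a {\em nest} of depth $k$ if,
for every $i\geq 1$, the cluster $C_i$ is adjacent to $C_{i-1}$, and every path
in the domain graph from $C_i$ to the cluster of $o$ passes through $C_{i-1}$.
We call $C_0$ the head of the nest. The interior of the nest is the component
containing $C_1$ of the domain graph with $C_0$ deleted.

Take a family of {\em disjoint} nests of depth $k$, meaning that their
interiors are disjoint and contain none of the heads. Rank the cluster of $o$
first, and the other clusters outside the interiors next. Then rank
$C_1,\ldots,C_k$ of each nest, in this order, and finally all remaining
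clusters. This ranking has two consequences.

First, a path that enters an interior must leave it through the same head. The
spins outside the interiors, including the heads, therefore evolve as a
function of the outside clocks alone. Denote these clocks collectively by
${\cal O}$.

Second, a domain that contains $C_i$ but not $C_{i-1}$ lies in the interior and
contains no $C_j$ with $j<i$. It is therefore governed by the clock of $C_i$.

Consider one nest. Let $s_1<\ldots<s_n$ be the flip times of its head in
$[0,t]$, and suppose that $n<k$. Put $s_0=0$ and $s_{n+1}=t$. Suppose that the
clock of $C_i$ is silent on $[0,s_i]$ for $i=1,\ldots,n+1$. We claim that
between $s_{i-1}$ and $s_i$ the clusters $C_0,\ldots,C_{i-1}$ lie in one domain
with the initial sign of $C_{i-1}$, while $C_i,\ldots,C_{n+1}$ keep their
initial signs.

The claim follows by induction on $i$. As long as $C_{j-1}$ and $C_j$ have
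opposite signs, the domain of $C_j$ obeys its own clock, which is silent up to
$s_j$. At time $s_i$, for $i\leq n$, the head takes the sign of $C_i$ and
absorbs it, and the deeper clusters do not change sign.

Thus $C_n$ and $C_{n+1}$ have opposite signs at time $t$, so $\tau>t$. Given
${\cal O}$, the required silence has probability $e^{-t-s_1-\ldots-s_n}$, and
different nests are independent. Consequently
\begin{equation}
\label{lower}
{\bf P}(\tau\leq t\,|\,{\cal O})\leq
\exp\left(-\sum_{\rm nests}e^{-t-s_1-\ldots-s_n}\right),
\end{equation}
where the sum runs over the nests with $n<k$.

\subsection{Ordering Time on the Triangular Lattice}

Consider the periodic triangular lattice with $V=L^2$ sites. Put
\begin{equation}
t_0=\sqrt{2\ln V}=2\sqrt{\ln L}\,,\qquad k=\lceil 3t_0\rceil.
\end{equation}
We first show that, with high probability,
\begin{equation}
\label{geom}
D\leq C(\ln L)^2
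\end{equation}
and there are at least $Ve^{-Ck}$ disjoint nests of depth $k$.

Take a lattice parallelogram with sides $2^{j+1}$ and $2^j$. By planar duality,
the smallest number of minus spins on a crossing in the long direction equals
the largest number of disjoint minus crossings in the short direction. By RSW
and BK this number has an exponential tail, uniformly in $j$. So with high
probability each of the $O(L^2\ln L)$ such parallelograms that fit in the torus
has a long crossing with at most $C\ln L$ minus spins.

From any site, successive crossings of doubling size and alternating direction
intersect one another and reach the scale $L$. A bounded number of further
crossings joins two such sequences. Any two sites are thus connected by a path
with $O((\ln L)^2)$ minus spins, and hence with $O((\ln L)^2)$ sign changes.
This proves (\ref{geom}).

To find the nests, place at least $cV4^{-k}$ disjoint discs of radius $C2^k$ in
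the torus, none of them containing $o$. In each disc take $k+1$ disjoint
concentric dyadic annuli. By RSW and independence, they contain circuits of
alternating signs with probability at least $c^{k+1}$. Inside the outermost
circuit the domain graph is a tree, rooted at the cluster of that circuit. The
innermost circuit is at distance at least $k$ from the root, so the disc
provides a nest of depth $k$. The number of successful discs is binomial with
mean at least $Ve^{-Ck}\to\infty$, and the claim follows. From now on we fix an
initial state with both properties.

Let $t=t_0+y\sqrt{t_0}$ with $y$ fixed. The variable $S(t)$ is the sum of a
Poisson number of independent terms, each uniform on $[0,t]$. It is
asymptotically Gaussian with mean $t^2/2$ and variance $t^3/3$. Since
$\ln V=t_0^2/2$,
\begin{equation}
\label{Delta}
\Delta\equiv\frac{S(t)-\ln V}{t_0^{3/2}}\;\longrightarrow\;
y+\frac{Z}{\sqrt{3}}
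\end{equation}
in distribution, where $Z$ is a standard Gaussian variable. Also
$m(t)\leq 2t_0$ with high probability. We show that the sign of $\Delta$
decides whether the system has ordered. Fix $\epsilon>0$.

Suppose that $\Delta>\epsilon$ and $m(t)\leq 2t_0$. By (\ref{geom}),
$\ln D=O(\ln t_0)$. The right-hand side of (\ref{upper}) is then at most
\begin{eqnarray*}
\exp\left[-\epsilon\,t_0^{3/2}+O(t_0\ln t_0)\right],
\end{eqnarray*}
which tends to zero.

For the opposite case put $\sigma=\sqrt{t_0}$. Call a nest good if, at time
$\sigma$, its head belongs to the domain of $o$ and has flipped at most
$2\sigma$ times. This property is determined by ${\cal O}$. By (\ref{EK}) and
the law of large numbers for the Poisson process, a given nest fails to be good
with probability at most $De^{-\sigma}+o(1)=o(1)$. By Markov's inequality, at
least half of the nests are good with high probability.

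After time $\sigma$ the head of a good nest flips together with $o$. When
$m(t)\leq 2t_0$ it therefore satisfies
\begin{equation}
n\leq 2\sigma+m(t)<k,\qquad s_1+\ldots+s_n\leq 2\sigma^2+S(t)=2t_0+S(t).
\end{equation}
If $\Delta<-\epsilon$, the sum in (\ref{lower}) is at least
\begin{eqnarray*}
\frac{1}{2}\,Ve^{-Ck}\,e^{-t-2t_0-S(t)}\geq
\exp\left[\epsilon\,t_0^{3/2}-O(t_0)\right].
\end{eqnarray*}
This diverges, so the conditional probability that $\tau\leq t$ tends to zero.

The limit law in (\ref{Delta}) has no atoms. Letting $\epsilon\to 0$ we obtain
\begin{equation}
\lim_{L\to\infty}{\bf P}\left(\tau\leq t_0+y\sqrt{t_0}\right)
={\bf P}\left(y+Z/\sqrt{3}>0\right).
\end{equation}
Thus $(\tau-t_0)/\sqrt{t_0}$ is asymptotically Gaussian with mean zero and
variance $1/3$, which is (\ref{clt}).

The ordering time is much longer than the time $\frac{1}{2}\ln\ln L$ at which,
according to (\ref{scal}), a typical domain reaches the size of the system. The
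delay comes from rare nests, which the dominant domain must peel one layer at a
time. All of these nests wait for the same clock, and the fluctuations of that
clock produce the Gaussian law.

\subsection{Hypercubic Lattices}

Consider the periodic hypercubic lattice with $L^d$ sites and $d\geq 2$. Let
each initial spin be plus with probability $p$, where $p_c<p<1$ and $p_c$ is
the site percolation threshold. For $d\geq 3$ this includes the unbiased state,
because $p_c<1/2$ \cite{CR}. We prove (\ref{taud}) in this whole range.

We use two standard properties of supercritical percolation \cite{G,GM,P}.
First, a cube of side $k$ misses the infinite plus cluster with probability at
most $\exp(-ck^{d-1})$. Second, with high probability the torus has a single
plus cluster of diameter at least $\sqrt{L}$, and this giant cluster occupies a
fraction at least $c$ of the sites. They imply that, with high probability,
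\begin{equation}
\label{Dd}
D\leq C(\ln L)^{1/d}.
\end{equation}
Estimates of this kind are known \cite{Cerf,Verges}. In particular, the bond
version of the tail bound below appears in Ref.~\cite{Verges}.

Take a cube $Q$ of side $k$ around a site $y$. Suppose that every path from $Q$
to distance $L/4$ from $y$ contains at least $k$ minus spins. For
$j=1,\ldots,k$, consider the minus sites whose best path from $Q$ contains
exactly $j$ minus spins, endpoints included. These $k$ sets are disjoint, and
each of them blocks all the paths in question. By BK, the probability of this
event is at most $[\exp(-ck^{d-1})]^k=\exp(-ck^d)$. For $k=C(\ln L)^{1/d}$ with
large $C$, this is $o(L^{-d})$.

So, with high probability, every site is joined to distance $L/4$ by a path
with $O(k)$ minus spins. Such a path contains a plus segment of diameter at
least $\sqrt{L}$, which belongs to the giant cluster. This proves (\ref{Dd}).
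The system is ordered once $o$ has flipped $D$ times, and the upper bound in
(\ref{taud}) follows.

For the lower bound, take $k=\lfloor c(\ln L)^{1/d}\rfloor$ with small $c$. A
cube of side $2k+1$ which does not contain $o$ provides a nest of depth $k$ if
its concentric shells are monochromatic with alternating signs. This has
probability at least $[\min(p,1-p)]^{(2k+1)^d}\geq L^{-1/2}$. Hence there are
at least $L$ disjoint nests with high probability.

Put $t=k/3$. By Markov's inequality, with high probability at least half of the
heads flip fewer than $k$ times by time $t$. The sum in (\ref{lower}) is then
at least $\frac{1}{2}Le^{-k^2}$, which diverges when $c$ is small. Thus
$\tau>k/3$ with high probability, and (\ref{taud}) is proved. This lower bound
does not use the assumption $p>p_c$.

\section{Wolff Dynamics}

At each step of the Wolff dynamics a site is chosen uniformly at random and its
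domain is flipped. Let $W$ be the number of steps needed to reach a ground
state. On the chain each step removes two walls, so $W$ is proportional to $L$.
We show that on the periodic triangular lattice
\begin{equation}
\label{W2}
\frac{\ln W}{\ln L}\;\longrightarrow\;\frac{5}{48}
\end{equation}
in probability. On the hypercubic lattices of section 2.5 we show that, with
high probability,
\begin{equation}
\label{Wd}
c\,(\ln L)^{1/d}\leq W\leq C\,(\ln L)^{1/d}.
\end{equation}

The upper bounds have a common proof. Let the largest initial cluster have $A$
sites. Whenever one of these sites is chosen, the domain containing the cluster
absorbs all its neighbors. After $D$ such choices the system is ordered. Given
the initial state, therefore,
\begin{equation}
{\bf E}W\leq DV/A.
\end{equation}
On the triangular lattice $A\geq L^{91/48-\epsilon}$ with high probability, for
every $\epsilon>0$ \cite{BCKS,LSW}. Together with (\ref{geom}) and Markov's
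inequality, this gives the upper bound in (\ref{W2}). On the hypercubic lattice
$A\geq cV$, so by the law of large numbers the $C(\ln L)^{1/d}$ choices
required by (\ref{Dd}) occur within $O((\ln L)^{1/d})$ steps.

For the lower bound in (\ref{Wd}), fix one of the nests of section 2.5. Its
interior has $O(\ln L)$ sites, and with high probability none of them is chosen
during the first $k$ steps. The induction of section 2.3 then shows that each
step peels at most one layer. Hence $W\geq k$.

For the lower bound in (\ref{W2}), take two sites at a large distance $r$. Let
$N$ and $N'$ be the independent numbers of initial loops around them within
distance $r/3$. Their clusters are at distance at least $N+N'$ in the domain
graph. By (\ref{nest}),
\begin{equation}
{\bf P}(N+N'\leq 2)\leq z^{-2}\left({\bf E}\,z^{N}\right)^2
=r^{-2X(z)+o(1)}
\end{equation}
for any $0<z<1$. Now $X(z)\to 5/48$ as $z\to 0$. Averaging over $r$, we find
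that two uniformly chosen sites lie in clusters at distance at most two with
probability at most $L^{-5/24+\epsilon}$, for large $L$.

Among the first $L^{5/48-\epsilon}$ chosen sites, the expected number of such
pairs is at most $L^{-\epsilon}$. So with high probability all the chosen
clusters are at mutual distance at least three. In that case each flip merges
the chosen cluster with its initial neighbors and with nothing else, and the
resulting domains are distinct. The system is therefore not yet ordered, which
completes the proof of (\ref{W2}).

\section{Summary}

We extended the solution of the zero-temperature Swendsen-Wang dynamics from
the chain to the triangular lattice. The walls around a site evolve exactly as
the walls of the chain. The domain size distribution is a power law at every
time, with the exponent determined by (\ref{tails}) and (\ref{xt}). The scaling
function of the chain describes the logarithm of the domain radius, and the
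exponent for unreacted domains is $\delta=1$.

The ordering time is $2\sqrt{\ln L}$, with Gaussian fluctuations of variance
$\frac{2}{3}\sqrt{\ln L}$, on the triangular lattice. It is of order
$(\ln L)^{1/d}$ on hypercubic lattices with $d\geq 3$. The Wolff dynamics needs
a number of flips of the same order when $d\geq 3$. On the triangular lattice
it needs $L^{5/48+o(1)}$ flips, since it must first find a large cluster.

We have not determined the constants in (\ref{taud}) and (\ref{Wd}). The square
lattice with unbiased initial spins also remains open. There neither sign
percolates and the domain graph is not a tree, and our arguments give only the
lower bound $\tau\geq c\sqrt{\ln L}$.

\end{document}
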